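\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that every OSNAP is a subspace embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random matrix $\Pi\in\R^{m\times n}$ is an \emph{oblivious subspace
embedding} if, for each fixed $d$-dimensional subspace, with probability
$1-\delta$ it preserves all lengths in the subspace up to $1\pm\eps$. Nelson
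and Nguyen showed that the sparse sign matrices they named OSNAPs have this
property with $m=O(d\log^8(d/\delta)/\eps^2)$ rows and
$s=O(\log^3(d/\delta)/\eps)$ non-zeros per column, using
$O(\log(d/\delta))$-wise independence. We give a self-contained proof of
under two pages, which also lowers both exponents to $2$. It applies to every
OSNAP and keeps the limited independence. Its tools are an
integration-by-parts identity for random signs and the inequalities of
Cauchy--Schwarz, Jensen and Markov. No graphs are enumerated, and no matrix
concentration theorem, trace inequality, decoupling or coupling is used.

The same two lemmas give the other setting of Nelson and Nguyen,
$m=O(d^{1+\gamma}/\eps^2)$ and $s=O(1/\eps)$, with $O(1)$-wise instead of
$O(\log d)$-wise independence.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many algorithms in numerical linear algebra begin by multiplying a tall input
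matrix by a short random one, and do their expensive work on the product.
Sarl\'os \cite{Sar06} isolated the property of the random matrix that makes
this sound. Below, $\|\cdot\|$ is the Euclidean norm of a vector or the
operator norm of a matrix, and $(\cdot)^*$ is the transpose.

\begin{definition}
A random $\Pi\in\R^{m\times n}$ is an \emph{oblivious subspace embedding
(OSE)} with parameters $d,\eps,\delta$ if, for every $U\in\R^{n\times d}$ with
orthonormal columns, the singular values of $\Pi U$ all lie in
$[1-\eps,1+\eps]$ with probability at least $1-\delta$.
\end{definition}

An OSE lets one replace, for instance, a regression problem with $n$ equations
by one with $m$ equations. If $\Pi$ has $s$ non-zeros per column, the
replacement costs $O(s)$ operations per non-zero entry of the input. One
therefore wants both $m$ and $s$ small. Clarkson and Woodruff \cite{CW13}
showed that $s=1$ is possible with $m=\mathrm{poly}(d/\eps)$. Nelson and Nguyen
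\cite{NN13} brought $m$ within polylogarithmic factors of $d/\eps^2$ while
keeping $s$ polylogarithmic in $d$. Their theorem concerns a class of
distributions, the OSNAPs, which includes the sparse Johnson--Lindenstrauss
matrices of \cite{KN14}. Its proof expands a high trace moment into a sum over
multigraphs, and controls each multigraph by contracting small cuts and packing
edge-disjoint spanning trees.

Later work improved the parameters for particular OSNAP distributions. Cohen
\cite{Coh16} replaced the combinatorics by a matrix Chernoff argument, which
rests on the Golden--Thompson inequality or Lieb's theorem. Chenakkod,
Derezi\'nski, Dong and Rudelson \cite{CDDR24} reached the optimal dependence of
$m$ on $d$ through universality theorems for random matrices, and
\cite{CDD25,CDD26} reduced the sparsity further. Recently Heidary \cite{Hei26}
obtained the parameters conjectured in \cite{NN13} for the fully independent
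block construction. That proof couples the sketch to a matrix with independent
three-valued entries, represents the entries by operators on a tensor product,
and estimates the resulting families of operators. It does not cover other
OSNAPs or limited independence.

\paragraph{Our Main Contribution:} We prove the main theorem of \cite{NN13},
for the whole OSNAP class and with limited independence, from two short lemmas.
One concerns only the signs of $\Pi$ (Lemma~\ref{lem:signs}). The other
concerns only the positions of its non-zeros, and involves no matrices
(Lemma~\ref{lem:pattern}). Together they show that
$s\ge 22\ell^2/\eps$ and $m\ge1300\,\ell^2d/\eps^2$ suffice, where
$\ell\approx\ln(5d/\delta)$ (Theorem~\ref{thm:main}). These three statements
and their proofs are the entire argument. One more page gives a trade-off
(Theorem~\ref{thm:tradeoff}) that contains the $s=O(1/\eps)$ theorem of
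\cite{NN13} under a weaker independence assumption.

\subsection{Problem Statements and Bounds}

Figure~\ref{fig:bounds} compares the bounds. Ours improve on \cite{NN13}. They
do not match \cite{Coh16} or \cite{Hei26} on the distributions treated there;
what we gain is a shorter, more elementary proof under weaker hypotheses.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
reference & rows $m$ & sparsity $s$ & main tool\\ \hline
\cite{NN13} & $d\log^8 d/\eps^2$ & $\log^3 d/\eps$ & multigraphs, tree packing\\
 & $d^{1+\gamma}/\eps^2$ & $1/\eps$ & \\ \hline
\cite{Coh16} & $d\log d/\eps^2$ & $\log d/\eps$ & matrix Chernoff method\\ \hline
\cite{CDD25} & $d/\eps^2$ & $\log^2(d/\eps)/\eps+\log^3(d/\eps)$ & Gaussian universality\\ \hline
\cite{Hei26} & $d/\eps^2$ & $\log d/\eps$ & coupling, Fock space\\ \hline
Theorem~\ref{thm:main} & $d\log^2 d/\eps^2$ & $\log^2 d/\eps$ & integration by parts\\
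Theorem~\ref{thm:tradeoff} & $d\log^2 d/\eps^2$ & $\log d/\eps$ & \\
 & $d^{1+\gamma}/\eps^2$ & $1/\eps$ & \\ \hline
\end{tabular}
\caption{Sufficient parameters, up to constant factors, for $\delta=1/d$ and
constant $\gamma>0$.}\label{fig:bounds}
\end{figure}

\subsection{The Construction and Our Techniques}

The following is the definition from \cite{NN13}, with the amount of
independence made explicit.

\begin{definition}\label{def:osnap}
Let $\Pi_{r,i}=\eta_{r,i}\sigma_{r,i}/\sqrt s$ for $(r,i)\in[m]\times[n]$,
where $\eta_{r,i}\in\{0,1\}$ and $\sigma_{r,i}\in\{-1,1\}$. Put $p=s/m$, and
call $\eta$ the \emph{pattern}. We say $\Pi$ is a \emph{$k$-wise OSNAP} if
\begin{enumerate}
\item[(O1)] $\sum_r\eta_{r,i}=s$ for every column $i$;
\item[(O2)] $\E\prod_{(r,i)\in T}\eta_{r,i}\le p^{|T|}$ for every set $T$ of at
most $k$ positions;
\item[(O3)] given the pattern, the signs of the non-zero entries are uniform
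and $k$-wise independent.
\end{enumerate}
\end{definition}

Both constructions of \cite{KN14} qualify when the signs come from a separate
$k$-wise independent function. In the first, the columns have $k$-wise
independent, uniformly random supports of size $s$. Then $c\le s$ given
positions of a column are all non-zero with probability
$\prod_{t<c}\frac{s-t}{m-t}\le p^c$. In the second, the \emph{block
construction}, the rows form $s$ blocks of equal size, and a $k$-wise
independent hash function picks one position of each column in each block.
The expectation in (O2) is then $0$ or $p^{|T|}$.

We fix the pattern first. The error $Q=s((\Pi U)^*\Pi U-I)$ is then a
matrix-valued quadratic form in the signs. To bound $\E\tr Q^\ell$ we do not
expand the power. We observe that for fixed $x$ the vectors
$x,Qx,\dots,Q^{\ell/2}x$ are polynomials of degree at most $\ell$ in the signs,
so it is enough to bound $\E f^*Qf$ for all such polynomials $f$. Integration
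by parts turns the two signs in each term of $Q$ into two derivatives of $f$.
Since a monomial of $f$ involves at most $\ell$ signs, the derivatives have
small total norm, and Cauchy--Schwarz finishes the estimate.

What is left depends on the pattern only through sums of non-negative terms.
This is why the one-sided condition (O2) suffices, and why we never need to
compare $\Pi$ with a matrix that has independent entries.

The ingredients have precedents. Fixing the pattern and applying the
Hanson--Wright inequality \cite{HW71} to the signs is how \cite{KN14,CJN18}
treat a single vector, and our proof can be read as a subspace version of
\cite{CJN18}. Lemma~\ref{lem:signs} is a matrix inequality of Hanson--Wright
type. General inequalities of this kind are obtained by decoupling and
iterating the non-commutative Khintchine inequality \cite{HP93,BLNvH25}; we
prove directly the crude form we need. Bounding moments through the action of
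a random matrix on low-degree polynomials is the idea behind \cite{Hei26}, the
closest earlier work, and behind \cite{BKN26}. The use of products of distinct
terms in Lemma~\ref{lem:pattern} follows \cite{SSS95}, and the separation of
heavy and light coordinates in Theorem~\ref{thm:tradeoff} follows \cite{CW13}.
Our contribution is to apply the low-degree idea to the signs alone, where it
reduces to one identity, and to notice that two scalar moments of the pattern
then suffice.

\section{Analysis}\label{sec:analysis}

Fix $\eps,\delta\in(0,1)$ and $U\in\R^{n\times d}$ with orthonormal columns.
Its rows $u_1,\dots,u_n\in\R^d$ satisfy
\[
\sum_i\ip{u_i,x}^2=\|x\|^2\quad(x\in\R^d),\qquad
\sum_i\|u_i\|^2=d,\qquad \|u_i\|\le1 .
\]
Let $S=(\Pi U)^*\Pi U$. If $\|S-I\|\le 2\eps-\eps^2$, and in particular if
$\|S-I\|\le\eps$, then the singular values of $\Pi U$ lie in
$[1-\eps,1+\eps]$. By (O1) the diagonal of $\Pi^*\Pi$ is that of the identity,
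so
\begin{equation}\label{eq:error}
s(S-I)=\sum_{r}\sum_{i\ne j}\eta_{r,i}\eta_{r,j}\,\sigma_{r,i}\sigma_{r,j}\,u_iu_j^* .
\end{equation}
All sums over pairs are over ordered pairs, and $t_+=\max(t,0)$.

\begin{remark}
The case $s=1$ was already simple in \cite[Theorem 3]{NN13}, and we only recall
it. With $4$-wise independent signs and (O2) for pairs, \eqref{eq:error} gives
the Frobenius bound
\[
\E\|S-I\|_F^2\le\frac{mp^2}{s^2}\sum_{i,j}
\bigl(\|u_i\|^2\|u_j\|^2+\ip{u_i,u_j}^2\bigr)=\frac{d^2+d}{m}.
\]
By Markov's inequality, $m\ge\delta^{-1}(d^2+d)/(2\eps-\eps^2)^2$ suffices.
\end{remark}

Our first lemma handles the signs. The vectors in it are arbitrary.

\begin{lemma}\label{lem:signs}
Let $(u_a)_{a\in A}$ be finitely many vectors in $\R^d$, let
$M\in\R^{A\times A}$ be symmetric with zero diagonal, and let $\rho>0$ satisfy
\begin{equation}\label{eq:hyp}
\sum_b|M_{a,b}|\,\|u_b\|^2\le\rho\quad(a\in A),\qquad
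\sum_{a,b}M_{a,b}^2\|u_b\|^2\ip{u_a,x}^2\le\rho^2\|x\|^2\quad(x\in\R^d).
\end{equation}
Let $\ell\ge2$ be even, let $(\sigma_a)$ be uniform $2\ell$-wise independent
signs, and put $Q=\sum_{a,b}M_{a,b}\sigma_a\sigma_bu_au_b^*$. Then
$\E\tr Q^\ell\le d(4\ell\rho)^\ell$. Hence
$\Pr(\|Q\|>4B\ell\rho)\le dB^{-\ell}$ for all $B>0$.
\end{lemma}

\begin{proof}
Since $\tr Q^\ell$ has degree at most $2\ell$ in the signs, we may assume that
they are fully independent. Every function of the signs is a multilinear
polynomial; let $\partial_a$ be its partial derivative in $\sigma_a$. Let
$\mathcal P$ be the space of $\R^d$-valued polynomials of degree at most
$\ell$, with the norm $\|f\|_{L^2}=(\E\|f\|^2)^{1/2}$. Distinct monomials are
orthogonal, and each involves at most $\ell$ signs. So for $f\in\mathcal P$
with $\|f\|_{L^2}=1$,
\begin{equation}\label{eq:degree}
\sum_a\E\|\partial_af\|^2\le\ell,\qquad
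\sum_{a\ne b}\E\|\partial_a\partial_bf\|^2\le\ell^2 .
\end{equation}

For scalar $F,G$ we have $\E[\sigma_aFG]=\E[F\,\partial_aG+G\,\partial_aF]$, as
one sees by writing $F$ and $G$ as affine functions of $\sigma_a$. Using this
twice, for $a\ne b$,
\[
\E[\sigma_a\sigma_bFG]=\E[F\,\partial_a\partial_bG+G\,\partial_a\partial_bF
+\partial_aF\,\partial_bG+\partial_bF\,\partial_aG].
\]
Take $F=\ip{u_a,f}$ and $G=\ip{u_b,f}$, multiply by $M_{a,b}$, and sum. As $M$
is symmetric, the first two terms have the same sum. The last two are each at
most $\|u_a\|\|u_b\|\|\partial_af\|\|\partial_bf\|$ in absolute value. Thus
\[
|\E f^*Qf|\le
2\,\E\sum_{a\ne b}|M_{a,b}|\,\|u_b\|\,|\ip{u_a,f}|\cdot\|\partial_a\partial_bf\|
+\E\sum_{a,b}|M_{a,b}|\bigl(\|u_b\|^2\|\partial_af\|^2+\|u_a\|^2\|\partial_bf\|^2\bigr).
\]
The first term is at most $2\rho\ell$, by Cauchy--Schwarz and the second halves
of \eqref{eq:hyp} and \eqref{eq:degree}. The second term is at most
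$2\rho\ell$, by their first halves.

So the symmetric bilinear form $(g,f)\mapsto\E g^*Qf$ on $\mathcal P$ has all
its eigenvalues in $[-4\ell\rho,4\ell\rho]$. Fix a standard basis vector $e_k$.
The polynomials $f_t=Q^te_k$ lie in $\mathcal P$ for $0\le t\le\ell/2$, and for
$1\le t\le \ell/2$,
\[
\|f_t\|_{L^2}^2=\E f_t^*Qf_{t-1}\le4\ell\rho\,\|f_t\|_{L^2}\|f_{t-1}\|_{L^2}.
\]
Hence $\E e_k^*Q^\ell e_k=\|f_{\ell/2}\|_{L^2}^2\le(4\ell\rho)^\ell$, and we
sum over $k\in[d]$. The tail bound is Markov's inequality, since
$\|Q\|^\ell\le\tr Q^\ell$.
\end{proof}

We turn to the pattern. Give column $i$ a weight $v_i$ with
$\|u_i\|^2\le v_i\le1$, and let $V=\sum_iv_i$. The weight in row $r$ and the
weight colliding with column $i$ are
\[
R_r=\sum_j\eta_{r,j}v_j,\qquad
C_i=\sum_r\sum_{j\ne i}\eta_{r,i}\eta_{r,j}v_j .
\]
We will not need every $C_i$ to be small, so there is no union bound over $n$.
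Indeed, for a unit vector $x$ the numbers $\ip{u_i,x}^2\le v_i$ sum to $1$, and
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_iC_i\ip{u_i,x}^2\le\ell+Z^{1/\ell},\qquad\text{where }
Z=\sum_iv_i(C_i-\ell)_+^\ell .
\end{equation}

\begin{lemma}\label{lem:pattern}
For a $2\ell$-wise OSNAP with $s\ge\ell$, we have
$\E(R_r-\ell)_+^\ell\le(pV)^\ell$ and $\E Z\le V(2spV)^\ell$.
\end{lemma}

\begin{proof}
If numbers $z_\alpha\in[0,1]$ have sum $z$, then
$(z-\ell)_+^\ell\le\sum z_{\alpha_1}\cdots z_{\alpha_\ell}$, summed over ordered
tuples of \emph{distinct} indices. To see this, choose the indices one at a
time: the unused numbers always sum to at least $(z-\ell)_+$. Applied to $R_r$,
this and (O2) give the first bound.

For $C_i$ the indices are pairs $(r,j)$ with $j\ne i$. A tuple of distinct
pairs $(r_t,j_t)$ that uses $q$ different rows involves $\ell+q$ positions of
the pattern, so its term has expectation at most $p^{\ell+q}\prod_tv_{j_t}$.
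Summing over the $j_t$,
\[
\E(C_i-\ell)_+^\ell\le(pV)^\ell\sum_{r_1,\dots,r_\ell}p^{|\{r_1,\dots,r_\ell\}|}
\le(pV)^\ell(\ell+mp)^\ell\le(2spV)^\ell ,
\]
because each $r_t$ either repeats one of fewer than $\ell$ earlier rows, or is
one of at most $m$ new rows and contributes a factor $p$.
\end{proof}

We can now prove \cite[Theorem 9]{NN13}, with smaller powers of the logarithm.

\begin{theorem}\label{thm:main}
Let $\ell\ge\ln(5d/\delta)$ be an even integer, and let $\Pi$ be a
$2\ell$-wise OSNAP with $s\ge22\,\ell^2/\eps$ and
$m\ge1300\,\ell^2d/\eps^2$. Then with probability at least $1-\delta$ we have
$\|S-I\|\le\eps$, and so the singular values of $\Pi U$ lie in
$[1-\eps,1+\eps]$.
\end{theorem}

\begin{proof}
Take $v_i=\|u_i\|^2$, so that $V=d$. Put $\rho=\eps s/(4e\ell)$ and
$\kappa=4spd/\rho^2=64e^2\ell^2d/(m\eps^2)$. The hypotheses give
$2\ell\le\rho\le s$ and $\kappa\le1/e$. By Lemma~\ref{lem:pattern} and Markov's
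inequality,
\[
\Pr\bigl(Z>(\rho^2/2)^\ell\bigr)\le d\kappa^\ell,\qquad
\Pr\bigl(\max_rR_r>\rho\bigr)\le m(2pd/\rho)^\ell\le d\kappa^{\ell-1},
\]
where the last step uses $m(2pd/\rho)^2=d\kappa$ and $2pd/\rho\le\kappa$.

Fix a pattern for which neither event occurs. Let $A$ be its set of non-zero
positions, let $u_a=u_i$ for $a=(r,i)$, and let $M_{a,b}$ be $1$ if $a\ne b$
lie in the same row and $0$ otherwise. Then $Q=s(S-I)$ by \eqref{eq:error}. The
first sum in \eqref{eq:hyp} is at most $\max_rR_r\le\rho$. For a unit vector
$x$ the second equals $\sum_iC_i\ip{u_i,x}^2$, which is at most
$\ell+\rho^2/2\le\rho^2$ by \eqref{eq:jensen}. Lemma~\ref{lem:signs} with $B=e$
now gives $\|Q\|\le4e\ell\rho=\eps s$, except with probability $de^{-\ell}$.
The total failure probability is at most $(2+e)de^{-\ell}\le\delta$.
\end{proof}

This completes the proof of the main theorem. Sparser embeddings come from the
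same lemmas with a different choice of weights.

\begin{theorem}\label{thm:tradeoff}
Let $\ell\ge2$ be an even integer, and let $\Pi$ be a $4\ell$-wise OSNAP with
$s\ge24\,\ell/\eps$ and $m\ge4s^2d\,(3d/\delta)^{4/\ell}$. Then
$\|S-I\|\le\eps$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Let $B=(3d/\delta)^{1/\ell}>1$ and $\theta=1/(\ell B^2)$, and take
$v_i=\min(1,\|u_i\|^2/\theta)$. Then $V\le\ell B^2d$ and
$2spV/\ell\le1/(2B^2)$, so Lemma~\ref{lem:pattern} gives
\[
\Pr(Z>\ell^\ell)\le\ell B^2d\,(2B^2)^{-\ell}\le dB^{-\ell}=\delta/3 .
\]
Fix a pattern with $Z\le\ell^\ell$. Let $H=\{i:v_i=1\}$ be the set of
\emph{heavy} columns and $L$ the set of remaining, \emph{light} columns, for
which $\|u_i\|^2=\theta v_i$. We have
\begin{equation}\label{eq:good}
C_i\le2\ell\quad(i\in H),\qquad
\sum_iC_i\ip{u_i,x}^2\le2\ell\|x\|^2\quad(x\in\R^d),\qquad
R_r\le3\ell\quad(r\in[m]).
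\end{equation}
The first bound is immediate, and the second is \eqref{eq:jensen}. If the third
failed, every column meeting row $r$ would have $C_i\ge R_r-1>2\ell$. These
columns have total weight $R_r>1$, which would force $Z>\ell^\ell$.

Let $N=s(\Pi^*\Pi-I)$, so that $s(S-I)=U^*NU$. Split $N$ into blocks, and $U$
into row submatrices $U_H,U_L$, according to $H$ and $L$. Since $\|U_H\|\le1$,
\begin{equation}\label{eq:split}
s\|S-I\|\le\|N_{HH}\|+\|U_L^*N_{LL}U_L\|+2\|N_{HL}U_L\| .
\end{equation}
Let $A$ be the set of non-zero positions in light columns. For $a=(r,j)\in A$
write $u_a=u_j$ and $r(a)=r$.

\smallskip\noindent\emph{Heavy with heavy.} Row $i$ of the symmetric matrix
$N_{HH}$ has absolute sum at most $C_i$. Hence $\|N_{HH}\|\le2\ell$.

\smallskip\noindent\emph{Light with light.} Define $M$ on $A$ as in the proof
of Theorem~\ref{thm:main}, so that $Q=U_L^*N_{LL}U_L$. By \eqref{eq:good} the
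two sums in \eqref{eq:hyp} are at most $3\ell\theta=3/B^2$ and
$2\ell\theta\|x\|^2=2\|x\|^2/B^2$. Lemma~\ref{lem:signs} applies with
$\rho=3/B$ and gives $\|U_L^*N_{LL}U_L\|\le12\ell$, except with probability
$\delta/3$.

\smallskip\noindent\emph{Heavy with light.} Put
$\xi_{r,i}=\eta_{r,i}\sigma_{r,i}$. Then
\[
(N_{HL}U_L)^*N_{HL}U_L=\sum_{a,b\in A}K_{a,b}\sigma_a\sigma_bu_au_b^*,\qquad
K_{a,b}=\sum_{i\in H}\xi_{r(a),i}\,\xi_{r(b),i}.
\]
The diagonal entry $h_a=K_{a,a}$ counts the heavy columns meeting row $r(a)$.
So $|K_{a,b}|\le h_a\le3\ell$, and the $h_a$ belonging to a light column $j$
sum to at most $C_j$. With \eqref{eq:good} this gives
\[
\sum_ah_a\ip{u_a,x}^2\le2\ell\|x\|^2,\qquad
\sum_b|K_{a,b}|\,\|u_b\|^2\le\sum_{i\in H}\eta_{r(a),i}\,\theta C_i\le\frac{2h_a}{B^2}.
\]
The first inequality says that the terms with $a=b$ sum to a matrix of norm at
most $2\ell$. Let $Q$ be the sum of the other terms, and let $M$ be $K$ with
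its diagonal set to zero. The sums in \eqref{eq:hyp} are at most $6\ell/B^2$
and $3\ell\cdot(2/B^2)\cdot2\ell\|x\|^2$, so we may take $\rho=6\ell/B$,
whatever the heavy signs are. Since $\tr Q^\ell$ has degree at most $4\ell$ in
all the signs, we may compute its expectation as if they were fully
independent. Conditioning on the heavy signs then fixes $M$, and
Lemma~\ref{lem:signs} gives $\E\tr Q^\ell\le d(4\ell\rho)^\ell$. Thus
$\|Q\|\le24\ell^2$ except with probability $\delta/3$, in which case
$\|N_{HL}U_L\|^2\le2\ell+24\ell^2\le25\ell^2$.

\smallskip
With probability at least $1-\delta$, the right side of \eqref{eq:split} is
therefore at most $2\ell+12\ell+10\ell\le\eps s$.
\end{proof}

Taking $\ell$ to be the least even integer above $\ln(3d/\delta)$ gives
$s=O(\log(d/\delta)/\eps)$ and $m=O(d\log^2(d/\delta)/\eps^2)$. Taking $\ell$
constant gives the following, which is \cite[Theorem 12]{NN13} with less
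independence.

\begin{corollary}\label{cor:gamma}
Fix $\alpha,\gamma>0$ and an even integer $\ell\ge\max(4,4(1+\alpha)/\gamma)$.
Every $4\ell$-wise OSNAP with $s\ge24\ell/\eps$ and $m\ge12s^2d^{1+\gamma}$ is
an OSE with failure probability $d^{-\alpha}$. In particular $s=\Theta(1/\eps)$,
$m=\Omega(d^{1+\gamma}/\eps^2)$ and $O(1)$-wise independence suffice, with
constants depending on $\alpha,\gamma$.
\end{corollary}

\begin{proof}
For $d=1$ there is nothing to prove. Otherwise apply
Theorem~\ref{thm:tradeoff} with $\delta=d^{-\alpha}$, noting that
$(3d/\delta)^{4/\ell}\le3d^\gamma$.
\end{proof}

\section{Applications}\label{sec:apps}

The algorithms of \cite[Section 3]{NN13} for leverage scores, regression and
low rank approximation can cite the theorems above in place of the original
embedding theorems. We record one consequence of the reduced independence,
using the reduction of \cite{Sar06}.

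\begin{corollary}
Fix $\gamma>0$. Suppose $X\in\R^{n\times d}$ and $y\in\R^n$ receive additive
updates to single entries. One can maintain $\Pi X$ and $\Pi y$, for a matrix
$\Pi$ with $O(d^{1+\gamma}/\eps^2)$ rows, using $O(\log(nd/\eps))$ random bits
and $O(1/\eps)$ field operations per update. With probability at least $2/3$,
any minimizer $\tilde x$ of $\|\Pi Xx-\Pi y\|$ satisfies
$\|X\tilde x-y\|\le\frac{1+\eps}{1-\eps}\min_x\|Xx-y\|$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tradeoff}, with $\delta=1/3$ and a constant even
$\ell\ge4/\gamma$, to the span of $y$ and the columns of $X$. Use the block
construction with $s=\lceil24\ell/\eps\rceil$ and $m/s$ a power of two. Draw
the positions and the signs from two independent random polynomials of degree
less than $4\ell$, over a field of characteristic two and size
$\mathrm{poly}(nm)$. An update evaluates each polynomial $s$ times. If $\Pi$
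embeds the span, then for every $x$,
\[
(1-\eps)\|X\tilde x-y\|\le\|\Pi(X\tilde x-y)\|\le\|\Pi(Xx-y)\|
\le(1+\eps)\|Xx-y\|.\qedhere
\]
\end{proof}

\end{document}
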